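\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\RS}{\texttt{RS}}

\title{Auctions with Interdependent Valuations:\\ A Short Cut through SOS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit welfare maximization when valuations are interdependent and
\emph{submodular over signals} (SOS). Eden, Feldman, Fiat, Goldner and Karlin
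proved that random sampling is a universally truthful $4$-approximation, both
in single-parameter downward-closed settings and in combinatorial auctions with
separable valuations. For the larger class of $d$-SOS valuations their ratio is
$2(d+1)$.

We give a simpler proof, in which the analysis of a randomly sampled valuation
is replaced by a count of arcs in a directed graph. The weights of the arcs come
from a deterministic lemma that inserts the signals one at a time. The count
produces a single inequality, which gives:
$(i)$ the ratios $4$ and $2(d+1)$ in both settings, for the original mechanism,
even if its coins are only pairwise independent; and
$(ii)$ the ratio $4\sqrt d$, if the mechanism chooses between two sampling
rates. The latter matches the known $\Omega(\sqrt d)$ lower bound.
\end{abstract}

\section{Introduction}

When agents know their own values, the VCG mechanism finds an optimal
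allocation and makes truthful reporting a dominant strategy
\citep{Vickrey,Clarke,Groves}. Often they do not know them. What a drilling
right is worth to one firm depends on surveys that other firms have carried
out. The \emph{interdependent values} model of \citet{MW} describes such
markets as follows:
\begin{itemize}
\item Agent $i$ privately observes a \emph{signal} $s_i$.
\item Her value is a publicly known function of the whole profile
$\bs=(s_1,\ldots,s_n)$.
\end{itemize}

\subsection{Maximizing Social Welfare}

The difficulty in this model is that reporting good news can strengthen a
rival. Without assumptions on the valuations, no truthful single-item auction
has a better worst-case ratio than giving the item to a random agent
\citep{EFFG}.

\citet{EFFGK} showed that a constant ratio is possible for SOS valuations,
where each signal matters less when the other signals are higher. Their
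mechanism splits the agents at random into a sample $A$ and a set $B$ of
candidates. Only candidates can win, and each candidate is evaluated using just
her own signal and the signals in $A$. Their main theorem is that this loses a
factor of at most $4$, or $2(d+1)$ under the relaxation called $d$-SOS.

The shortest proof we know of that theorem is a trimmed version of the
original. It extends the SOS inequality from single signals to blocks of
signals, and deduces an approximate form of subadditivity. It then conditions
on agent $i$ being a candidate and pairs every sample with its equally likely
complement. The result is a sampling lemma, which bounds the conditional
expectation of $i$'s estimated value.

\subsection{Research Problems}

That argument is already short, but it relies on a symmetry of the entire
distribution of the sample. We ask two questions:
\begin{enumerate}
\item Can the theorem be proved, for every $d$, by linearity of expectation
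alone?
\item Must the loss be linear in $d$? \citet{EFFGK} prove a lower bound of
$\Omega(\sqrt d)$ and list the gap as an open problem.
\end{enumerate}

\subsection{Our Results and Techniques}

One argument answers both questions. It proves the following two theorems,
whose ratios $4$ and $2(d+1)$ are Theorems 4.1 and 5.1 of \citet{EFFGK} with
their $d$-SOS extensions.

\vspace{0.1in}
\noindent{\bf Theorem \ref{thm:single}} (See Section \ref{sec:single}):
In single-parameter downward-closed settings, random sampling is universally
ex-post incentive compatible and individually rational. Its ratio is $4$ for
SOS valuations and $2(d+1)$ for $d$-SOS valuations. With two sampling rates,
the ratio is $4\sqrt d$.

\vspace{0.1in}
\noindent{\bf Theorem \ref{thm:sep}} (See Section \ref{sec:sep}):
The same statements hold in combinatorial auctions with multi-dimensional
signals and separable valuations.
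\vspace{0.1in}

The welfare analysis for both theorems is Lemma~\ref{lem:key} and
Proposition~\ref{prop:welfare}. It has no block inequality, subadditivity,
pairing or conditioning. The only probabilities it computes are those of events
involving one or two agents. No proof below relies on an outside result.

\subsubsection{Intuition for results}

Fix an optimal allocation. For each pair of distinct agents we draw an arc
$i\to j$, whose weight records how much $j$'s signal adds to $i$'s value. The
key lemma chooses these weights so that, for \emph{every} partition $(A,B)$:
\begin{itemize}
\item the mechanism earns at least the weight of the arcs from $B$ to $A$;
\item the mechanism earns at least $B$'s share of the optimum, minus $d$ times
the weight of the arcs inside $B$.
\end{itemize}
With fair coins, an arc is as likely to go from $B$ to $A$ as to lie inside
$B$. The weights therefore cancel, and the ratio $2(d+1)$ follows. With a small
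set of candidates, an arc rarely lies inside $B$, and this is the source of the
ratio $4\sqrt d$.

\subsubsection{Additional remarks}

The fair-coin mechanism and the payments for combinatorial auctions are due to
\citet{EFFGK}. The incentive arguments are the usual critical-value
\citep{RTC} and VCG arguments, which we write out in full. Our contribution is
the welfare analysis and the use of a second sampling rate. To our knowledge,
the $O(\sqrt d)$ bound is new.

The third result of \citet{EFFGK} concerns non-separable valuations with $k$
signal levels. Section~\ref{sec:levels} recovers it by combining our analysis
with their threshold argument. That section is not needed for the two theorems
above.

\subsection{More on Related Work}

Two later analyses of random sampling are close to ours. \citet{LSZ} allow
biased coins for SOS valuations. Pairing fails there, and they instead compare
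samples of consecutive sizes by double counting and evaluate a binomial sum.
\citet{FMMR} work in an online model, where they use the sampling lemma under
the assumption of subadditivity over signals. They also study XOS over signals,
a condition under which only the marginal sampling probabilities matter. For
$d=1$, our use of pairwise independence is an instance of that phenomenon.

For a single item and SOS valuations, more elaborate mechanisms beat the factor
$4$. \citet{AT} obtain $2$ for binary signals and \citet{LSZ} obtain about
$3.315$ in general. \citet{Feldman} shows that $3$ is the tight ratio for
universally truthful mechanisms on finite signal spaces. These results do not
cover general downward-closed constraints or combinatorial auctions.

For $d=1$ our key lemma is classical. Its weights are the greedy marginal
values of \citet{Edmonds}, and its first inequality is the standard reason that
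submodular functions are XOS \citep{LLN}. The analysis of \citet{Feldman} also
bounds the loss from missing signals by fixed marginal values, as our second
inequality does. \citet{EJ} use greedy marginal values for approximately
submodular functions. For $d>1$ we take \emph{minimum} marginal values instead,
so that $d$ enters only one of the two inequalities. Finally, the link between
random sets, directed cuts and the constant $1/4$ is familiar from \citet{FMV},
and random partitions of bidders go back to \citet{GHW}.

\section{Model and Definitions}

An allocation $X=(X_1,\ldots,X_n)$ gives each agent one of finitely many
bundles, where $\emptyset$ means that she receives nothing. A feasible
allocation remains feasible when any $X_i$ is replaced by $\emptyset$. Agent
$i$ has value $v_i(T;\bs)\ge0$ for bundle $T$, weakly increasing in all
signals, and $v_i(\emptyset;\bs)=0$. The welfare of $X$ is
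$\sum_i v_i(X_i;\bs)$, and $\OPT$ is its maximum over feasible allocations. For
$S\subseteq[n]$, the profile $\bs^S$ keeps the signals of the agents in $S$ and
sets all other signals to zero.

\subsection{The Two Settings}

\begin{definition}[Single-parameter setting]
Signals are nonnegative reals. Each agent is either served or receives nothing,
and the sets that can be served form a downward-closed family. We write
$v_i(\bs)$ for the value of service.
\end{definition}

\begin{definition}[Separable combinatorial auction]
Bundles are sets of items, and an allocation is feasible if its bundles are
disjoint. Agent $i$'s signal is a vector $s_i=(s_{iT})_T$ of nonnegative reals,
and
\[
v_i(T;\bs)=g_{iT}\big((s_{jT})_{j\ne i}\big)+h_{iT}(s_{iT})
\]
for weakly increasing functions $g_{iT}$ and $h_{iT}$.
\end{definition}

In both settings, $v_i(T;\cdot)$ is a function of one real coordinate per
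agent.

\subsection{Mechanisms}

A deterministic mechanism maps reported signals $\br$ to a feasible allocation
and payments. An agent's utility is her value at the true profile minus her
payment. The mechanism is \emph{ex-post IC-IR} if, whenever the others report
truthfully, reporting truthfully maximizes her utility and makes it
nonnegative. A randomized mechanism is \emph{universally ex-post IC-IR} if it
is a lottery, drawn independently of the reports, over such mechanisms. It is a
$\rho$-approximation if its expected welfare under truthful reports is at least
$\OPT/\rho$ at every profile.

\subsection{Submodularity over Signals}

\begin{definition}[$d$-SOS]
Let $d\ge1$. A function $v$ is \emph{$d$-SOS} if, for every $j$, all $t\le t'$
and all $\bx_{-j}\le\by_{-j}$ (coordinate-wise),
\[
v(t',\by_{-j})-v(t,\by_{-j})\le d\,\big(v(t',\bx_{-j})-v(t,\bx_{-j})\big).
\]
The valuations are $d$-SOS if every $v_i(T;\cdot)$ is. SOS means $1$-SOS.
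\end{definition}

A separable valuation is $d$-SOS whenever $g_{iT}$ is, because the increments
of $h_{iT}$ are nonnegative and do not depend on the other signals.

\section{The Key Lemma}\label{sec:key}

The lemma gives each signal a weight. A signal that is present contributes at
least its weight, and a signal that is missing costs at most $d$ times its
weight.

\begin{lemma}\label{lem:key}
Let $v\ge0$ be $d$-SOS, and fix a profile $\bs$ and an agent $i$. Put
$N=[n]\setminus\{i\}$ and $f(S)=v(\bs^{S\cup\{i\}})$. There are weights
$(c_j)_{j\in N}$ such that every $A\subseteq N$ satisfies
\[
f(A)\ \ge\ \sum_{j\in A}c_j
\qquad\text{and}\qquad
f(A)\ \ge\ v(\bs)-d\sum_{j\in N\setminus A}c_j .
\]
\end{lemma}

\begin{proof}
Let $c_j$ be the smallest gain $f(S\cup\{j\})-f(S)$ over all sets
$S\subseteq N$ whose elements are smaller than $j$.

Start from $f(\emptyset)\ge0$ and insert the elements of $A$ in increasing
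order. When $j$ is inserted, \emph{only} smaller elements are present, so the
gain is at least $c_j$. This is the first inequality.

Continue to $f(N)=v(\bs)$ by inserting the remaining elements in increasing
order. When $j$ is inserted, \emph{all} smaller elements are present. The
current set thus contains the set that defines $c_j$, so by $d$-SOS the gain is
at most $dc_j$. This is the second inequality.
\end{proof}

\subsection{From Weights to Welfare}

We use the same allocation rule in both settings. Payments are given in
Sections \ref{sec:single} and \ref{sec:sep}.

\vspace{0.1in}
\noindent\texttt{Random Sampling at rate $q$ (RS$_q$):}
\begin{itemize}
\item Put each agent in $B$ independently with probability $q$, and let
$A=[n]\setminus B$. Agents in $A$ receive nothing and pay nothing.
\item Given reports $\br$, define for each $i\in B$ the \emph{proxy values}
$w_i(T)=v_i(T;\br^{A\cup\{i\}})$.
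\item Among the feasible allocations to $B$, choose one that maximizes the
proxy welfare $\sum_{i\in B}w_i(X_i)$. Break ties by a fixed order on
allocations.
\end{itemize}

The rule $\RS_{1/2}$ is that of the \texttt{Random Sampling Vickrey} and
\texttt{Random-Sampling VCG} auctions of \citet{EFFGK}. The rule \texttt{Mix}
tosses a fair coin and runs either $\RS_{1/2}$ or $\RS_{1/(2\sqrt d)}$. The two
rules coincide when $d=1$.

\begin{proposition}\label{prop:welfare}
For $d$-SOS valuations and truthful reports, the expected welfare $\ALG_q$ of
$\RS_q$ satisfies
\begin{equation}\label{eq:main}
\OPT\ \le\ \frac1q\,\ALG_q+4dq\,\ALG_{1/2}\qquad\text{for all }0<q\le1 .
\end{equation}
Hence $\RS_{1/2}$ is a $2(d+1)$-approximation and \texttt{Mix} is a
$4\sqrt d$-approximation.
\end{proposition}

\begin{proof}
Fix $\bs$ and an optimal allocation $X^*$. For each $i$, let
$(c_{ij})_{j\ne i}$ be the weights that Lemma~\ref{lem:key} gives for
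$v_i(X_i^*;\cdot)$. Let $C$ be the sum of all these weights.

For any partition $(A,B)$, the restriction of $X^*$ to $B$ is feasible, and
true values are at least proxy values. The welfare $W$ of the chosen allocation
is therefore at least $\sum_{i\in B}w_i(X_i^*)$. Applying the lemma to each
term gives
\[
W\ \ge\sum_{i\in B,\ j\in A}c_{ij}
\qquad\text{and}\qquad
W\ \ge\ \sum_{i\in B}v_i(X_i^*;\bs)-d\sum_{i,j\in B,\ i\ne j}c_{ij}.
\]
Taking expectations,
\[
\ALG_q\ \ge\ q(1-q)\,C
\qquad\text{and}\qquad
\ALG_q\ \ge\ q\,\OPT-dq^2C .
\]
At $q=1/2$ the first bound says that $C\le4\,\ALG_{1/2}$. Substituting this
into the second bound proves \eqref{eq:main}.

For $q=1/2$, inequality \eqref{eq:main} reads $\OPT\le2(d+1)\ALG_{1/2}$. For
$q=1/(2\sqrt d)$, it reads $\OPT\le4\sqrt d\cdot\frac12(\ALG_q+\ALG_{1/2})$.
\end{proof}

\begin{remark}
The proof uses only pairwise independence. Label the agents by distinct nonzero
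vectors in $\mathbb F_2^b$, where $b=\lceil\log_2(n+1)\rceil$. Draw one uniform
vector, and let $B$ consist of the agents whose label has inner product $1$
with it. This gives the ratio $2(d+1)$ using at most $2n$ partitions rather
than $2^n$.
\end{remark}

\section{Single-Parameter Valuations}\label{sec:single}

For $i\in B$, let $U_i$ be the set of reports with which $i$ is served, given
the partition and $\br_{-i}$. If she is served, she pays
$p_i=\inf_{t\in U_i}v_i(t,\br_{-i})$. Otherwise she pays nothing.

\begin{theorem}\label{thm:single}
In every single-parameter downward-closed setting with $d$-SOS valuations,
$\RS_{1/2}$ and \texttt{Mix} are universally ex-post IC-IR. They are a
$2(d+1)$-approximation and a $4\sqrt d$-approximation, respectively. In
particular, $\RS_{1/2}$ is a $4$-approximation for SOS valuations.
\end{theorem}

\begin{proof}
The ratios are Proposition~\ref{prop:welfare}. For incentives, fix the
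partition and let the agents other than $i$ report truthfully. If $i\in A$ or
$U_i$ is empty, her utility is always zero.

Otherwise, note that her report affects no proxy value except her own. Raising
it adds the same nonnegative amount to every allocation that serves her and
leaves the other allocations unchanged. As the tie-breaking order is fixed,
$U_i$ is upward closed. Therefore $v_i(\bs)\ge p_i$ if $s_i\in U_i$, and
$v_i(\bs)\le p_i$ if $s_i\notin U_i$. Every report gives her utility
$v_i(\bs)-p_i$ or $0$, and the truthful report gives the larger of the two.
\end{proof}

The order $\sqrt d$ is optimal. Even for a single item, every ex-post IC-IR
mechanism has worst-case ratio $\Omega(\sqrt d)$ on $d$-SOS valuations
\citep[Theorem~4.2(b)]{EFFGK}.

\section{Combinatorial Auctions with Separable Valuations}\label{sec:sep}

Here a candidate pays her VCG price for the proxy values, plus the amount by
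which her proxy understates her value. For $i\in B$, let
$\gamma_i(T)=v_i(T;\br)-w_i(T)$, and let $W_{-i}$ be the largest proxy welfare
of a feasible allocation to $B\setminus\{i\}$. When $X$ is chosen, agent $i$
pays
\[
p_i=\gamma_i(X_i)+W_{-i}-\sum_{j\in B\setminus\{i\}}w_j(X_j)\ \ge\ 0 .
\]

\begin{theorem}\label{thm:sep}
In every separable combinatorial auction with $d$-SOS valuations, $\RS_{1/2}$
and \texttt{Mix} are universally ex-post IC-IR. They are a
$2(d+1)$-approximation and a $4\sqrt d$-approximation, respectively. In
particular, $\RS_{1/2}$ is a $4$-approximation for SOS valuations.
\end{theorem}

\begin{proof}
The ratios are again Proposition~\ref{prop:welfare}. Fix the partition and an
agent $i\in B$, and let the others report truthfully. The term $h_{iT}$ cancels
in $\gamma_i(T)$, so $\gamma_i$ does not depend on her report. Neither do
$W_{-i}$ and the other proxies. If her report leads to $X$, her utility is
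therefore
\[
v_i(X_i;\bs)-p_i
=v_i(X_i;\bs^{A\cup\{i\}})+\sum_{j\in B\setminus\{i\}}w_j(X_j)-W_{-i}.
\]
Up to the constant $W_{-i}$, this is the objective that the mechanism maximizes
when she is truthful. So truthful reporting is optimal. Her utility is then
nonnegative, because the maximization includes all allocations to
$B\setminus\{i\}$.
\end{proof}

\section{Combinatorial Auctions with Single-Dimensional Signals}
\label{sec:levels}

We now drop separability and let each agent have a single signal
$s_i\in\{0,\ldots,k-1\}$. A function $v$ is \emph{$d$-strong-SOS} if
$v(\by+\delta\mathbf e_j)-v(\by)\le d\,(v(\bx+\delta\mathbf e_j)-v(\bx))$ for
all $j$, $\delta\ge0$ and $\bx\le\by$ that keep the arguments in the domain.
The decomposition and the threshold mechanisms below follow
\citet[Section~6]{EFFGK}. For $d=1$ the theorem gives their ratios $k+3$ and
$2\log_2k+4$.

\begin{theorem}\label{thm:levels}
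For $d$-SOS valuations with $k$ signal levels, there is a universally ex-post
IC-IR mechanism with ratio $4\sqrt d+d(k-1)$. For $d$-strong-SOS valuations,
there is one with ratio $4\sqrt d+d(d+1)\lfloor\log_2k\rfloor$.
\end{theorem}

\begin{proof}
Fix an optimal $X^*$ and put $u_i(t)=v_i(X_i^*;t,\bzero_{-i})$. Applying
$d$-SOS to each agent's own signal gives
\begin{equation}\label{eq:split}
\OPT\ \le\ \sum_i v_i(X_i^*;0,\bs_{-i})+d\sum_{i:\,s_i\ge1}u_i(s_i).
\end{equation}

Mechanism $0$ runs \texttt{Mix}, without payments, on the $d$-SOS valuations
$v_i(T;0,\bs_{-i})$. No agent's report affects her own bundle, so it is
universally ex-post IC-IR. Proposition~\ref{prop:welfare} does not use
separability. It shows that the first sum in \eqref{eq:split} is at most
$4\sqrt d\,V_0$, where $V_0$ is the expected welfare of this mechanism.

For $1\le\ell\le k-1$, Mechanism $\ell$ caps all reports at $\ell$. It chooses
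the best allocation, at the capped profile, to the agents who report at least
$\ell$, and charges each of them $v_i(X_i;\ell,\br_{-i})$. All of $i$'s reports
of at least $\ell$ yield the same bundle and price, and lower reports yield
nothing. The bundle is worth at least its price if $s_i\ge\ell$, and at most
its price otherwise. So the mechanism is ex-post IC-IR. Its welfare is
$V_\ell\ge\sum_{i:\,s_i\ge\ell}u_i(\ell)$.

It follows that $\OPT\le4\sqrt d\,V_0+d\sum_{\ell=1}^{k-1}V_\ell$. Running each
mechanism with probability proportional to its coefficient gives the first
ratio.

For the second ratio, keep only the thresholds $\ell=2^a-1$ with
$1\le a\le\lfloor\log_2k\rfloor$. Each $s_i\ge1$ lies in $[\ell,2\ell]$ for one
of them, and $d$-strong-SOS then gives
$u_i(s_i)\le u_i(\ell)+d\,(u_i(s_i-\ell)-u_i(0))\le(d+1)u_i(\ell)$. The same
lottery argument applies, with coefficient $d(d+1)$ on each remaining
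threshold.
\end{proof}

\section{Open Problems}

We leave the following questions unanswered:
\begin{itemize}
\item For SOS valuations and downward-closed constraints, the best universally
truthful ratio lies between $3$ \citep{Feldman} and $4$. What is it?
\item What is the best constant in front of $\sqrt d$?
\item Proposition~\ref{prop:welfare} holds without separability, which is used
only for the payments. For which other combinatorial valuations can $\RS_q$ be
implemented?
\end{itemize}

\end{document}
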